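\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ot}{\leftarrow}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\grid}[1]{\lfloor #1\rfloor_{\Lambda}}

\title{\bf Weighted Fair Division with Two-Sided Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Participants are to be divided among teams, where the teams have additive values of arbitrary sign for the participants and the participants rank the teams.
Igarashi, Kawase, Suksompong, and Sumita showed that, for teams with equal entitlements, an allocation that is envy-free up to one participant (EF1), swap stable, and individually stable can be computed in polynomial time.
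We remove the assumption of equal entitlements and strengthen the stability guarantee.
Our algorithm runs in polynomial time, is strategyproof for the participants, and returns a weighted EF1 allocation that admits no beneficial trading cycle or chain of any length.
For the family WEF$(x,y)$ of weighted fairness notions, we prove that a fair allocation with this stability property always exists if and only if $x+y\ge1$.
Finally, for equal entitlements, we show that EF1 is compatible with Pareto optimality whenever some allocation gives every team a nonnegative value.
\end{abstract}

\section{Introduction}

A hospital has admitted a new class of trainees and must place them in its departments.
Some trainees will lighten the work of a department, while others will cost more in supervision than they contribute, and the departments need not agree on who is which.
The trainees have their own wishes.
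Moreover, the departments differ in size, so a large one should take more of the helpful trainees and also more of the demanding ones.
Is there a placement that the departments find fair and that will not unravel through voluntary exchanges?

\citet{IKSS24} introduced a model for such questions, in which \emph{teams} have additive values for \emph{participants} and participants have preferences over teams.
Their fairness criterion is \emph{envy-freeness up to one participant (EF1)}.
They also consider \emph{swap stability}, which forbids a swap of two participants that helps somebody and hurts nobody, and \emph{individual stability}, which forbids a move of one participant that helps her and hurts neither team.
Their main theorem states that the three properties can be attained together in polynomial time, whatever the signs of the values.

That theorem treats all teams as equals, and its authors proposed unequal \emph{entitlements} as a direction for future work.
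When values can have both signs, entitlements are a real obstacle: even without any stability requirement, the existence of a \emph{weighted EF1 (WEF1)} allocation was established only recently, by \citet{Teh26} and \citet{LLTZ26}.
Both proofs tie participants together into bundles and then allocate the bundles whole.
This gives no protection against swaps of individual members of different bundles.
Nor can one simply carry out such swaps afterward, since doing so may destroy fairness \citep[Example~3.1]{IKSS24}.
Can weighted fairness and stability be achieved at the same time?

\subsection{Our Results}

We answer this question affirmatively, for a stability notion that is stronger than swap stability and individual stability combined.
An allocation is \emph{trade stable} if it has no Pareto improvement in which each team only replaces participants by ones that it values at least as much, releases participants of nonpositive value, and receives participants of nonnegative value.
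This excludes beneficial cycles and chains through any number of teams.
Definitions are given in Section~\ref{sec:prelim}.

In Section~\ref{sec:trade}, we prove our main result: for arbitrary entitlements and values of arbitrary sign, a WEF1 and trade stable allocation can be computed in polynomial time.
In addition, no group of participants can all gain by misreporting their preferences.
This contains both Theorem~3.9 of \citet{IKSS24} and the WEF1 existence theorem of \citet{Teh26} and \citet{LLTZ26}.

In Section~\ref{sec:range}, we turn to the family WEF$(x,y)$, in which WEF1 is the case $(x,y)=(1,0)$ and every member with $x+y=1$ generalizes EF1.
We show that WEF$(x,y)$ and trade stability can always be satisfied together exactly when $x+y\ge1$.
For $x+y<1$, fairness alone may be impossible, so stability costs nothing anywhere in this family.
To our knowledge, the existence of WEF$(x,1-x)$ allocations for $x<1$ and values of both signs is new even without stability.
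This proof does not give a polynomial-time algorithm.

In Section~\ref{sec:PO}, we consider the stronger requirement of \emph{Pareto optimality (PO)}.
For equal entitlements, \citet[Theorem~4.5]{IKSS24} obtained EF1 and PO when all values are nonnegative.
We show that it suffices for some allocation to give every team a nonnegative total.
Table~\ref{table:summary} compares the guarantees.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|l|}
\hline
\textbf{Properties} & \textbf{Entitlements} & \textbf{Poly.\ time} & \textbf{Reference}\\ \hline\hline
EF1 + swap stable + indiv.\ stable & equal & yes & \citet{IKSS24}\\ \hline
WEF1 & arbitrary & yes & \citet{Teh26,LLTZ26}\\ \hline\hline
WEF1 + trade stable & arbitrary & yes & Theorem~\ref{thm:main}\\ \hline
WEF$(x,1-x)$ + trade stable & arbitrary & -- & Theorem~\ref{thm:range}\\ \hline
EF1 + PO (conditional) & equal & -- & Theorem~\ref{thm:PO}\\ \hline
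\end{tabular}
\caption{Guarantees for values of arbitrary sign. A dash marks an existence result. The last row assumes that some allocation gives every team a nonnegative value.}
\label{table:summary}
\end{table}

\subsection{Related Work}

\citet{IKSS24} combine the double round-robin algorithm of \citet{ACIW22} with a matching procedure that first fixes the \emph{value} received in each turn and only then consults the participants.
We use this idea too.
They also note that, for nonnegative values, it yields weighted fairness together with swap stability.
\citet{IKKSSY25} obtain further matching properties, including group-strategyproofness, while relaxing EF1 to a justified version.

For one-sided preferences and nonnegative values, WEF1 is due to \citet{CISZ21} and WEF$(x,y)$ to \citet{CSS24}; both papers use picking sequences.
Nonpositive values were treated by \citet{SHY24} and \citet{WZZ25}, and we use the reversed picking sequence of the latter.
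For values of both signs, \citet{GS24} obtained WEF1 for two teams and the weaker WEF$(1,1)$ in general.
\citet{LLTZ26} combined WEF$(1,1)$ with fractional Pareto optimality, a property that cannot be guaranteed together with EF1 \citep{MS26}.

Our proofs build on those of \citet{Teh26} and \citet{LLTZ26}.
Like them, we absorb universally disliked participants into bundles of nonnegative value, a technique of \citet{ALMS25}.
For $x=1$, our Lemma~\ref{lem:burdened} is essentially Teh's two-sided comparison for the reversed picking sequence.
Both papers also use bundles that are worth at most one of their members, as we do in Section~\ref{sec:range}.
The new difficulty is that, under stability, the contents of a bundle must adapt to its owner, while the appropriate owner depends on the contents.
We resolve this by a fractional measure of bundle size in Section~\ref{sec:trade} and by an extremal choice in Section~\ref{sec:range}.

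\section{Preliminaries}
\label{sec:prelim}

There is a set $T=\{1,\dots,n\}$ of teams and a set $P=\{p_1,\dots,p_m\}$ of participants.
Team $i$ has an entitlement $w_i>0$ and a value $v_i(p)\in\mathbb{R}$ for each participant $p$, and $v_i(S)=\sum_{p\in S}v_i(p)$.
Each participant has a complete and transitive preference over the teams, possibly with ties.
In algorithmic statements, all input numbers are rational.
An \emph{allocation} $A=(A_1,\dots,A_n)$ partitions $P$ into possibly empty sets, with $A_i$ going to team $i$.

\begin{definition}
\label{def:WEF}
Let $x,y\in[0,1]$.
An allocation $A$ is \emph{WEF$(x,y)$} if every ordered pair $(i,j)$ of distinct teams satisfies at least one of the following:
\begin{enumerate}[label=(\roman*)]
\item $v_i(A_i)/w_i\ge v_i(A_j)/w_j$;
\item $\bigl(v_i(A_i)+y\,v_i(g)\bigr)/w_i\ge\bigl(v_i(A_j)-x\,v_i(g)\bigr)/w_j$ for some $g\in A_j$ with $v_i(g)>0$;
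\item $\bigl(v_i(A_i)-x\,v_i(c)\bigr)/w_i\ge\bigl(v_i(A_j)+y\,v_i(c)\bigr)/w_j$ for some $c\in A_i$ with $v_i(c)<0$.
\end{enumerate}
\emph{WEF1} means WEF$(1,0)$, and \emph{EF1} means WEF1 with equal entitlements.
\end{definition}

The requirement becomes weaker as $x$ or $y$ grows.
With equal entitlements, WEF$(x,1-x)$ coincides with EF1 for every $x$.

A \emph{Pareto improvement} of $A$ is an allocation in which no team or participant is worse off and at least one of them is better off.
If none exists, $A$ is \emph{Pareto optimal (PO)}.
The allocation is \emph{swap stable} if no swap of two participants is a Pareto improvement.
It is \emph{individually stable} if no participant can move to a team that she strictly prefers without making one of the two teams worse off.

\begin{definition}
A Pareto improvement $A'$ of $A$ is a \emph{beneficial trade} if, for every team $i$ and every $\theta>0$,
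\begin{equation}
\label{eq:SD}
\begin{aligned}
|\{p\in A_i' : v_i(p)\ge\theta\}|&\ge|\{p\in A_i : v_i(p)\ge\theta\}|,\\
|\{p\in A_i' : v_i(p)\le-\theta\}|&\le|\{p\in A_i : v_i(p)\le-\theta\}|.
\end{aligned}
\end{equation}
An allocation is \emph{trade stable} if it admits no beneficial trade.
\end{definition}

This is a two-sided version of ordinal efficiency \citep{BM01}.
Condition~\eqref{eq:SD} holds whenever team $i$ only makes weakly improving replacements, releases participants of nonpositive value, and receives participants of nonnegative value.
Hence, trade stability implies both swap stability and individual stability.
The converse fails.
For instance, let $n=m=3$, let all values be $1$, and let $p_i$ belong to team $i$ and rank the teams in the order $i+1,i,i+2$ (modulo $3$).
No swap or single move is a Pareto improvement, but rotating all three participants is a beneficial trade.

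An algorithm is \emph{weakly group-strategyproof} for the participants if no nonempty set of participants can misreport so that all its members become strictly better off.
Given a finite nonempty set of outcomes, \emph{serial dictatorship} lets $p_1,\dots,p_m$ in turn keep only their most preferred outcomes among those remaining \citep{Svensson94}.
No outcome in the set is weakly better than the selected one for all participants and strictly better for one.
If the set does not depend on the reports, the procedure is weakly group-strategyproof: the first member of a misreporting group faces the same outcomes as before, and already received a best one.

Call a participant an \emph{asset} if some team values her positively, a \emph{liability} if every team values her negatively, and \emph{neutral} otherwise.
Let $P^+$ and $P^-$ be the sets of assets and liabilities.
An allocation is \emph{clean} if every asset is in a team that values her positively and every neutral participant is in a team that values her at zero.

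\begin{lemma}
\label{lem:perm}
Let $A'$ be a beneficial trade for a clean allocation $A$.
Then $A'$ is clean.
If there are no neutral participants, there is also a permutation $\pi$ of $P$ such that $\pi(P^+)=P^+$, $\pi(A_i)=A_i'$, and $v_i(\pi(p))\ge v_i(p)$ for all $i\in T$ and $p\in A_i$.
\end{lemma}

\begin{proof}
In any allocation, at most $|P^+|$ participants have positive value for their own team and at least $|P^-|$ have negative value.
Both bounds are attained exactly when the allocation is clean.
By \eqref{eq:SD} with small $\theta$, no team has fewer positive or more negative members in $A'$ than in $A$.
Thus, $A'$ is clean and both numbers are unchanged for every team.

Now map the $k$th best asset of $A_i$ to the $k$th best asset of $A_i'$, and the $k$th worst liability of $A_i$ to the $k$th worst liability of $A_i'$.
By \eqref{eq:SD}, no value decreases.
\end{proof}

In Sections~\ref{sec:trade} and~\ref{sec:range}, we construct clean allocations and \emph{assume that there are no neutral participants}.
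This loses no generality.
Each neutral participant can be added at the end to her favorite team among those that value her at zero.
No team's value for its own set changes and its values for other sets do not rise, so WEF$(x,y)$ is preserved.
By Lemma~\ref{lem:perm}, a beneficial trade keeps neutral participants at value zero and hence makes none of them better off; it therefore restricts to a beneficial trade among the others.
Finally, the report of a neutral participant affects only herself, and she cannot gain by lying.

\section{Trade Stability}
\label{sec:trade}

With equal entitlements, assets and liabilities can be allocated separately, using only the teams' rankings.
One might hope to do the same with suitably weighted picking sequences.
The following example shows that no such approach can succeed.

\begin{example}
Let $(w_1,w_2)=(3,2)$, and suppose that both teams value four participants at $\alpha>0$ and three participants at $-\beta<0$.
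If $\alpha/\beta$ is very large, WEF1 forces each team to receive two assets.
If $\alpha/\beta$ is very small, it forces team~$1$ to receive exactly two liabilities.
An algorithm that sees only signs and rankings must therefore make both choices.
For $\alpha=2$ and $\beta=3$, the two sets then have values $-2$ and $1$.
Since $-2/3<(1-2)/2$ and $(-2+3)/3<1/2$, the allocation is not WEF1.
\end{example}

Nevertheless, fairness and stability can be reconciled by weighing assets against liabilities.

\begin{theorem}
\label{thm:main}
For arbitrary values and entitlements, a WEF1 and trade stable allocation exists.
It can be computed in polynomial time by an algorithm that is weakly group-strategyproof for the participants.
\end{theorem}

\begin{corollary}
For arbitrary values and entitlements, a WEF1, swap stable, and individually stable allocation can be computed in polynomial time.
\end{corollary}

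We begin with a lemma that will be used again in Section~\ref{sec:range}.
Fix $x\in[0,1]$ and let $y=1-x$.
For each team $i$ and positive integer $t$, create a \emph{turn} $(i,t)$ at time $(t-x)/w_i$.
Order the turns by time, breaking ties by team index, and let $f(s)$ be the team that owns the $s$th turn.

A \emph{layout} consists of a sequence $c_1,\dots,c_q$ of distinct liabilities, where $q\ge0$, and a partition $(D_1,\dots,D_n)$ of the other participants with $v_i(D_i)\ge0$ for all $i$.
It induces the allocation
\[
A_i=D_i\cup\{c_s : f(s)=i\}.
\]
The \emph{level} $\ell(i)$ of team $i$ is the largest $s\le q$ with $f(s)=i$, or $0$ if there is none.
A team is \emph{burdened} if its level is positive.
Levels depend on the layout only through $q$, and positive levels are distinct.

\begin{lemma}
\label{lem:burdened}
Suppose that a layout satisfies the following:
\begin{enumerate}[label=\textup{(L\arabic*)},leftmargin=*]
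\item $v_{f(s)}(c_s)\ge v_{f(s)}(c_r)$ whenever $r<s\le q$;
\item $v_i(D_j)\le0$ whenever $\ell(i)>\ell(j)$;
\item $v_i(D_j\cup\{c_{\ell(j)}\})\le0$ whenever $\ell(i)<\ell(j)$.
\end{enumerate}
Then the WEF$(x,1-x)$ condition holds for every pair $(i,j)$ in which at least one team is burdened.
\end{lemma}

\begin{proof}
If only $j$ is burdened, (L3) gives $v_i(A_j)\le0\le v_i(A_i)$.
So assume that $i$ is burdened, and let
\[
X=\{c_s:f(s)=i\},\qquad Y=\{c_s:f(s)=j,\ s<\ell(i)\}.
\]
We have $v_i(A_i)\ge v_i(X)$.
We also have $v_i(A_j)\le v_i(Y)$, by (L2) if $\ell(j)<\ell(i)$ and by (L3) otherwise.

Let $c$ be the worst member of $X$ for team $i$, and put $\gamma=-v_i(c)$.
For $\theta\in(0,\gamma]$, let $a(\theta)\ge1$ and $b(\theta)$ count the members of $X$ and $Y$, respectively, that $i$ values at most $-\theta$.
The last such member of $X$ corresponds to a turn $(i,t)$ with $t\ge a(\theta)$.
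By (L1), team $i$ values the liability of every earlier turn at most $-\theta$.
Hence, at most $b(\theta)$ turns of $j$ precede $(i,t)$, so turn $(j,b(\theta)+1)$ comes later, and
\[
\frac{a(\theta)-x}{w_i}\le\frac{b(\theta)+y}{w_j}.
\]
Integrating over $(0,\gamma]$, and using $\int_0^\gamma a=-v_i(X)$ and $\int_0^\gamma b\le-v_i(Y)$, we get
\[
\frac{v_i(X)+x\gamma}{w_i}\ge\frac{v_i(Y)-y\gamma}{w_j}.
\]
This implies condition (iii) of Definition~\ref{def:WEF}.
\end{proof}

For the rest of this section, let $x=1$.
Our algorithm lets each team hold a \emph{package}, in which assets pay for liabilities.
It distributes the other participants by picking sequences, and it revises the packages until the result is fair.
The surplus of a package is measured as a fraction of one asset, and the picks of its owner are delayed by that fraction.

\paragraph{Packages}
A \emph{package system} is a tuple $(B_1,\dots,B_n)$ of disjoint sets such that each nonempty $B_i$ contains a liability, satisfies $v_i(B_i)\ge0$, and has no asset of nonpositive value for $i$.
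Let $q$ be the number of liabilities outside the packages; this determines the levels.
For a set $S$ with $v_i(S)\ge0$, define
\[
\sigma_i(S)=\min\Bigl\{\sum_{g\in S\cap P^+}\lambda_g \;:\; \lambda\in[0,1]^{S\cap P^+},\ \sum_{g\in S\cap P^+}\lambda_gv_i(g)+v_i(S\cap P^-)\ge0\Bigr\}.
\]
This is the fractional number of assets that $i$ needs in order to pay for the liabilities in $S$.
The minimum is attained by using the most valuable assets first; in particular, assets of nonpositive value play no role.
Put $k_i=|B_i\cap P^+|$ and $z_i=k_i-\sigma_i(B_i)\ge0$.
For an optimal $\lambda$, we have $v_i(B_i)\ge\sum_g(1-\lambda_g)v_i(g)$, and therefore
\begin{equation}
\label{eq:surplus}
v_i(B_i)\ge z_i\gamma\quad\text{if $i$ values every asset in $B_i$ at least $\gamma$.}
\end{equation}

To obtain a polynomial running time, we track $\sigma_i$ only up to the grid
\[
\Lambda=\{k-t\,w_j/w_i \;:\; i,j\in T,\ k,t\in\{0,1,\dots,m\}\}.
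\]
For $\sigma\ge0$, let $\grid{\sigma}$ be the largest grid point not exceeding $\sigma$, and put $\hat z_i=k_i-\grid{\sigma_i(B_i)}\ge z_i$.
Since $\Lambda$ contains $0,1,\dots,m$, we have $\hat z_i\le1$ whenever $z_i<1$.

\paragraph{Seatings}
Given a package system, create three types of seats.
\begin{itemize}
\item For each $p\in B_i$, team $i$ has a \emph{package seat}. It accepts the participants of the same kind as $p$ (asset or liability) whose value for $i$ is at least $v_i(p)$.
\item There are $q$ \emph{liability seats}. The $s$th belongs to team $f(s)$ and accepts every liability.
\item Each team has $m$ \emph{asset seats}, which accept the participants that it values positively.
\end{itemize}
A \emph{seating} places all participants in distinct seats that accept them, leaving only asset seats empty.
A seating exists, as we can keep the package members in their own seats.
The \emph{value} of a seat is its team's value for the occupant, or $0$ if it is empty.

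Starting from all seatings, we process the seats one at a time, each time keeping only the seatings that maximize the value of the current seat.
The order is as follows, with ties broken by a fixed rule:
\begin{enumerate}
\item the package seats;
\item the liability seats, from the $q$th to the first;
\item the asset seats of burdened teams, in decreasing order of level;
\item the other asset seats, where the $t$th seat of team $i$ is processed at time $(t-1+z_i)/w_i$.
\end{enumerate}
Here, $z_i$ is computed from the occupants of the package seats, whose values are fixed after the first step.
Let $\cS$ be the set of seatings that survive.

For a seating in $\cS$, we write $B_i$ for the occupants of the package seats of team $i$, $F_i$ for those of its asset seats, and $c_s$ for the occupant of the $s$th liability seat.
The new sets $B_i$ again form a package system, and setting $D_i=B_i\cup F_i$ gives a layout whose allocation is clean.
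The quantities $q$, $|B_i|$, $k_i$, $z_i$, and $\hat z_i$ are constant on $\cS$.

\paragraph{Update rules}
The following rules turn the packages of a seating in $\cS$ into a new package system.
In each of them, $i$ and $j$ are distinct teams.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item If $z_i\ge1$, remove from $B_i$ an asset of least value for $i$.
\item If $\ell(i)<\ell(j)$ and $v_i(D_j\cup\{c_{\ell(j)}\})>0$, add $D_j\cup\{c_{\ell(j)}\}$ to $B_i$ and set $B_j\ot\emptyset$.
\item If $v_i(B_j)>0$, and $B_i\ne\emptyset$ or $\ell(i)>\ell(j)$, add $B_j$ to $B_i$ and set $B_j\ot\emptyset$.
\item If $\ell(i)=\ell(j)=0$, $B_i=\emptyset$, $z_j<1$, and $v_i(B_j)>\hat z_j\max\{v_i(g),0\}$ for some asset $g\in B_j$, set $B_i\ot B_j$ and $B_j\ot\emptyset$.
\end{enumerate}
After (R2), (R3), or (R4), we delete from $B_i$ all assets of nonpositive value for $i$.

\begin{algorithm}[t]
\caption{For computing a WEF1 and trade stable allocation}
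\label{alg:main}
Start with $B_i=\emptyset$ for every team $i$, and compute $\cS$\;
\While{one of (R1)--(R4) applies to some seating in $\cS$}{
Apply the rule to the packages of that seating\;
Compute $\cS$ for the resulting package system\;
}
Select a seating from $\cS$ by serial dictatorship\;
\Return the allocation $A$ induced by this seating\;
\end{algorithm}

The procedure is summarized as Algorithm~\ref{alg:main}.
Theorem~\ref{thm:main} follows from the next three lemmas.

\begin{lemma}
Algorithm~\ref{alg:main} maintains a package system and terminates in polynomial time.
\end{lemma}

\begin{proof}
Let $N=\{i:B_i\ne\emptyset\}$, and consider the vector
\[
\Phi=\Bigl(q,\ \ |N|,\ \ \sum_{i\in N}(m-\ell(i)),\ \ \sum_{i\in N}\bigl|\{u\in\Lambda:u\le\sigma_i(B_i)\}\bigr|,\ \ \sum_{i\in N}|B_i|\Bigr).
\]
Passing from a package system to the packages of a seating replaces members by weakly better ones of the same kind.
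This does not increase the fourth coordinate and leaves the others unchanged.
We show that each rule then decreases $\Phi$ lexicographically.

In (R1), we have $\sigma_i(B_i)\le k_i-1$, so some optimal $\lambda$ vanishes on the removed asset.
The package keeps a nonnegative value, $\sigma_i(B_i)$ stays the same, and only the fifth coordinate changes, by $-1$.
The other rules give team $i$ a set that it values positively and that contains a liability, so they also produce package systems.
Rule (R2) decreases $q$.
Rule (R3) keeps $q$; it decreases the second coordinate if $B_i\ne\emptyset$, and otherwise keeps the second and decreases the third.

Rule (R4) keeps the first three coordinates.
Give weight $1-\hat z_j\in[0,1]$ to $g$ and weight $1$ to the other assets of $B_j$.
The left side of the constraint defining $\sigma_i(B_j)$ is then $v_i(B_j)-\hat z_jv_i(g)>0$.
The weights are not all zero, because $B_j$ contains a liability, and they remain feasible when scaled down slightly.
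Thus,
\[
\sigma_i(B_j)<k_j-\hat z_j=\grid{\sigma_j(B_j)},
\]
and the fourth coordinate decreases.

The coordinates of $\Phi$ are nonnegative integers bounded by $m$, $n$, $nm$, $n^3(m+1)^2$, and $m$, respectively.
Hence, the number of iterations is polynomial.

To implement an iteration, add dummy participants who fit only in asset seats and represent vacancies.
Seatings are then represented by the perfect matchings of a bipartite graph of polynomial size.
To process a seat, we try its at most $m+1$ possible values, and keep only its edges of the largest value that permits a perfect matching.
Thus, $\cS$ is represented by the perfect matchings of a subgraph.
Serial dictatorship is implemented in the same way, by deleting edges at participants.

It remains to test the rules.
The condition of (R1) is constant on $\cS$.
For the other rules, fix $i$ and $j$, and in (R4) also fix the package seat that holds $g$.
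Apart from conditions that are constant on $\cS$, the rule asks whether a sum of terms, each depending on the occupant of one seat, is positive.
A maximum-weight perfect matching decides this and supplies a suitable seating.
\end{proof}

\begin{lemma}
The allocation $A$ returned by Algorithm~\ref{alg:main} is WEF1.
\end{lemma}

\begin{proof}
No rule applies to the selected seating; in particular, $z_i<1$ for every $i$.
The seating also has the following property.
\begin{itemize}
\item[$(*)$] Suppose that $g$ occupies an asset seat, and let $e$ be a seat of team $i$ that was processed earlier and holds no liability. Then the value of $e$ is at least $v_i(g)$.
\end{itemize}
Otherwise, $e$ accepts $g$, so we can move $g$ to $e$ and move the former occupant of $e$, if any, to an empty asset seat of $i$.
The value of $e$ rises, and the only seat whose value can fall is the former seat of $g$.
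This contradicts the construction of $\cS$.

We first verify the hypotheses of Lemma~\ref{lem:burdened}.
If (L1) failed, exchanging $c_r$ and $c_s$ would improve seat $s$, which is processed before seat $r$.
Property (L3) holds because (R2) does not apply.
For (L2), let $\ell(i)>\ell(j)$.
Then $v_i(B_j)\le0$ by (R3).
If $g\in F_j$, one of the $m$ asset seats of $i$ is empty and precedes the seat of $g$, so $v_i(g)\le0$ by $(*)$.
Hence, $v_i(D_j)\le0$.

It remains to consider distinct unburdened teams $i$ and $j$.
For $\theta>0$, let $a(\theta)$ and $b(\theta)$ count the members of $F_i$ and $F_j$, respectively, that $i$ values at least $\theta$.
We claim that
\begin{equation}
\label{eq:count}
\frac{a(\theta)+z_i}{w_i}\ge\frac{b(\theta)-1+z_j}{w_j}.
\end{equation}
If $b(\theta)=0$, the right side is negative.
Otherwise, for some $t\ge b(\theta)$, team $i$ values the occupant of the $t$th asset seat of $j$ at least $\theta$.
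By $(*)$, at most $a(\theta)$ asset seats of $i$ precede this seat.
As $a(\theta)<m$, team $i$ has an $(a(\theta)+1)$th asset seat, and it comes later.
Comparing the two times proves \eqref{eq:count}.

\paragraph{Case 1: $v_i(B_j)\le0$}
If $i$ values no member of $F_j$ positively, then $v_i(A_j)\le0\le v_i(A_i)$.
Otherwise, let $\gamma=\max_{g\in F_j}v_i(g)>0$.
We have $\int_0^\gamma a\le v_i(F_i)$ and $\int_0^\gamma b\ge v_i(F_j)$.
Moreover, $v_i(B_i)\ge z_i\gamma$ by $(*)$ and \eqref{eq:surplus}.
Dropping $z_j$ from \eqref{eq:count} and integrating gives
\[
\frac{v_i(A_i)}{w_i}\ge\frac{v_i(F_i)+z_i\gamma}{w_i}\ge\frac{v_i(F_j)-\gamma}{w_j}\ge\frac{v_i(A_j)-\gamma}{w_j}.
\]

\paragraph{Case 2: $v_i(B_j)>0$}
Since (R3) does not apply, $B_i=\emptyset$ and $z_i=0$.
Inequality~\eqref{eq:count} now reads
\[
\sigma_j(B_j)\ge\bigl(k_j+b(\theta)-1\bigr)-a(\theta)\,w_j/w_i.
\]
As $1\le k_j+b(\theta)\le m$, the right side belongs to $\Lambda$.
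We may therefore round the left side down to the grid, which yields
\[
\frac{a(\theta)}{w_i}\ge\frac{b(\theta)-1+\hat z_j}{w_j}.
\]
Let $\gamma=\max_{g\in A_j}v_i(g)>0$.
Since (R4) does not apply, $v_i(B_j)\le\hat z_j\gamma$.
Integrating over $(0,\gamma]$, we obtain
\[
\frac{v_i(A_i)}{w_i}\ge\frac{v_i(F_j)-\gamma+\hat z_j\gamma}{w_j}\ge\frac{v_i(A_j)-\gamma}{w_j}.
\]

In both cases, $\gamma$ is the value for $i$ of a member of $A_j$, so the WEF1 condition holds.
\end{proof}

\begin{lemma}
The allocation $A$ returned by Algorithm~\ref{alg:main} is trade stable, and the algorithm is weakly group-strategyproof for the participants.
\end{lemma}

\begin{proof}
Suppose that $A'$ is a beneficial trade.
As $A$ is clean, Lemma~\ref{lem:perm} provides a permutation $\pi$.
Put $\pi(p)$ in the seat of $p$, for every $p$.
Each occupied seat receives a participant of the same kind and at least the same value, so this is a seating, and it induces $A'$.
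No seat loses value, so by the construction of $\cS$, none gains value either.
Thus, the new seating belongs to $\cS$ and every team is indifferent between $A$ and $A'$.
Some participant must then be better off while none is worse off, which is impossible after serial dictatorship.

The final set $\cS$ is computed without the participants' preferences.
The incentive property therefore follows from that of serial dictatorship.
\end{proof}

\section{Other Relaxations of Weighted Envy-Freeness}
\label{sec:range}

WEF1 is only one of the weighted extensions of EF1.
When all values are positive, it favors teams with small entitlements, and decreasing $x$ in WEF$(x,1-x)$ shifts the advantage toward larger teams \citep{CSS24}.
We now show that every such choice is compatible with trade stability.

\begin{theorem}
\label{thm:range}
Let $x,y\in[0,1]$.
Every instance, with arbitrary values and entitlements, has a WEF$(x,y)$ and trade stable allocation if and only if $x+y\ge1$.
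\end{theorem}

\begin{proof}
For necessity, take two teams with equal entitlements and one participant of value $1$ for both.
The condition for the empty team is $y\ge1-x$.

For sufficiency, we may assume that $y=1-x$, and we use the turns and layouts defined for this $x$.
A \emph{refined layout} is a layout together with, for each unburdened team $i$, a partition of $D_i$ into possibly empty \emph{parts} $M_{i,1},\dots,M_{i,m}$ with $v_i(M_{i,t})\ge0$.
Every layout can be refined by taking $M_{i,1}=D_i$.
A layout exists, since we may take $q=|P^-|$ and give each asset to a team that values her positively.
Choose a refined layout by the following criteria, each subordinate to the preceding ones:
\begin{enumerate}[label=(\alph*)]
\item minimize $q$;
\item lexicographically maximize the values $v_i(D_i)$ of the burdened teams, in decreasing order of level;
\item maximize the number of parts with $v_i(M_{i,t})>0$;
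\item lexicographically maximize the values $v_i(M_{i,t})$, in the order of the turns $(i,t)$;
\item lexicographically maximize the values $v_{f(s)}(c_s)$, for $s=q,q-1,\dots,1$;
\item apply serial dictatorship.
\end{enumerate}
Let $A$ be the induced allocation.
Below, we sometimes move participants from another team into empty parts of a team $i$.
There is always room, because $i$ has at least $m-|D_i|$ empty parts.

\paragraph{Fairness}
If (L3) failed, moving $D_j\cup\{c_{\ell(j)}\}$ into $D_i$ and renumbering the remaining sequence would give a layout with smaller $q$.
If (L2) failed, moving $D_j$ into $D_i$ would improve (b).
If (L1) failed, exchanging $c_r$ and $c_s$ would improve (e).
By Lemma~\ref{lem:burdened}, it remains to consider distinct unburdened teams $i$ and $j$.
We make two observations.

First, every part $M$ of $j$ with $v_i(M)>0$ contains a participant $g$ with $v_i(g)\ge v_i(M)$.
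Otherwise, choose $g\in M$ with $v_i(g)>0$.
Then $v_i(M\setminus\{g\})>0$ as well, and giving $\{g\}$ and $M\setminus\{g\}$ to $i$ as two separate parts improves (c).

Second, if $s,t\le m$ and turn $(i,s)$ precedes turn $(j,t)$, then $v_i(M_{i,s})\ge v_i(M_{j,t})$.
Otherwise, move the contents of $M_{i,s}$, if any, to an empty part of $i$, and put the contents of $M_{j,t}$ in their place.
The count in (c) does not fall.
The value at turn $(i,s)$ rises and only the value at turn $(j,t)$ can fall, contradicting (c) or (d).

Let $\gamma=\max_tv_i(M_{j,t})$.
If $\gamma\le0$, then $v_i(A_j)\le0\le v_i(A_i)$.
Otherwise, for $\theta\in(0,\gamma]$, let $a(\theta)<m$ and $b(\theta)\ge1$ count the parts of $i$ and $j$, respectively, that $i$ values at least $\theta$.
The last such part of $j$ has an index $t\ge b(\theta)$.
By the second observation, turn $(i,a(\theta)+1)$ comes after $(j,t)$, so
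\[
\frac{a(\theta)+y}{w_i}\ge\frac{b(\theta)-x}{w_j}.
\]
Since $\int_0^\gamma a\le v_i(A_i)$ and $\int_0^\gamma b\ge v_i(A_j)$, integration gives
\[
\frac{v_i(A_i)+y\gamma}{w_i}\ge\frac{v_i(A_j)-x\gamma}{w_j}.
\]
By the first observation, some $g\in A_j$ has $v_i(g)\ge\gamma$.
This participant satisfies condition (ii) of Definition~\ref{def:WEF}.

\paragraph{Trade stability}
The allocation is clean.
Indeed, if $g\in D_i$ and $v_i(g)\le0<v_j(g)$, we could move $g$ to $D_j$, as a separate part if $j$ is unburdened.
This lowers no value and improves (b) or (c).

Suppose that $A'$ is a beneficial trade, and apply the permutation from Lemma~\ref{lem:perm} to every $c_s$, $D_i$, and $M_{i,t}$.
The result is a refined layout with the same $q$ that induces $A'$.
None of the quantities in (b)--(e) decreases, so by optimality they are all unchanged.
Hence, every team is indifferent between $A$ and $A'$.
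Some participant is then better off and none is worse off, contradicting (f).
\end{proof}

\section{Pareto Optimality}
\label{sec:PO}

Trade stability does not exclude every Pareto improvement; for example, a team may wish to give up two participants in return for a single better one.
We do not obtain PO in general.
For equal entitlements, however, we can do so whenever the assets suffice to pay for all liabilities.
This includes every instance in which some team has nonnegative value for $P$ as a whole.

The proof extends the maximum Nash welfare argument of \citet{CKMPSW19}.
For divisible items, \citet{BMSY17} showed that the Nash product plays a similar role when all teams can receive positive value.

\begin{theorem}
\label{thm:PO}
Suppose that entitlements are equal and some allocation gives every team a nonnegative value.
Then there exists an EF1 and PO allocation.
\end{theorem}

\begin{proof}
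Among the allocations that give every team a nonnegative value, maximize the number of teams with positive value, then maximize the product of the positive values, and finally apply serial dictatorship.
The resulting allocation $A$ is PO: a Pareto improvement would contradict one of the first two criteria if it helped a team, and the last criterion otherwise.

Suppose that EF1 fails for a pair $(i,j)$.
Then $v_i(A_j)>v_i(A_i)\ge0$ and
\begin{equation}
\label{eq:fail}
v_i(A_j\setminus\{p\})>v_i(A_i)\quad\text{for all }p\in A_j.
\end{equation}
We have $v_j(A_j)>0$, as otherwise giving $A_j$ to $i$ would improve one of the first two criteria.
For any $p\in A_j$ with $v_j(p)>0$, transferring $A_j\setminus\{p\}$ to $i$ increases the value of $i$ and leaves $j$ with positive value.
By the choice of $A$, it follows that $v_i(A_i)>0$ and $v_j(p)<v_j(A_j)$.
From now on, we compare only allocations with the same set of positive teams, so we may rescale to $v_i(A_i)=v_j(A_j)=1$.

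Form a set $M$ by starting with the members of $A_j$ that have nonpositive value for $j$, and adding the other members in nondecreasing order of $v_j$ until $v_j(M)>0$.
Then $v_j(M)$ is at most the value of the last added member, which is less than $1$.
Thus, $A_j\setminus M=\{g_1,\dots,g_k\}$ with $k\ge1$, and $v_j(g_t)\ge v_j(M)$ for all $t$.
In particular, $v_j(M)\le1/(k+1)$.

Each set $S$ among $M,\{g_1\},\dots,\{g_k\}$ has $0<v_j(S)<1$.
Let $\mu>0$ be the largest value of these sets for $i$.
If $v_i(S)\ge0$, the optimality of $A$ gives $(1+v_i(S))(1-v_j(S))\le1$, and hence
\begin{equation}
\label{eq:nash}
v_i(S)\le(1+\mu)\,v_j(S).
\end{equation}
This also holds if $v_i(S)<0$.
Summing over the $k+1$ sets gives $v_i(A_j)\le1+\mu$.
If $\mu=v_i(g_t)$ for some $t$, this contradicts \eqref{eq:fail}.
Otherwise, $\mu=v_i(M)$, and \eqref{eq:nash} gives $\mu\le(1+\mu)/(k+1)$, that is, $k\mu\le1$.
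But then $v_i(A_j\setminus\{g_1\})\le k\mu\le1$, again contradicting \eqref{eq:fail}.
\end{proof}

\section{Conclusion}

We have shown that fairness among teams remains compatible with two-sided stability when the teams have arbitrary entitlements and values of both signs.
This holds for trading cycles and chains of any length, and for every notion WEF$(x,y)$ that can be guaranteed at all.
For WEF1, such an allocation can be found in polynomial time.

Two questions are left unanswered by our proofs.
First, can the allocations of Theorem~\ref{thm:range} be computed in polynomial time when $x<1$?
Our algorithm relies on the fact that WEF1 allows any team, however small, to hold a package worth one asset before the picking starts.
Second, can WEF1 be combined with stability against small exchanges that are not one-for-one, such as an asset and a liability changing teams together?

\begin{thebibliography}{99}

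\bibitem[Aziz et~al.(2022)]{ACIW22}
H.~Aziz, I.~Caragiannis, A.~Igarashi, and T.~Walsh.
Fair allocation of indivisible goods and chores.
\emph{Autonomous Agents and Multi-Agent Systems}, 36(1), 2022.

\bibitem[Aziz et~al.(2025)]{ALMS25}
H.~Aziz, X.~Lu, S.~Mackenzie, and M.~Suzuki.
Fair division with indivisible goods, chores, and cake.
arXiv:2511.04891, 2025.

\bibitem[Bogomolnaia and Moulin(2001)]{BM01}
A.~Bogomolnaia and H.~Moulin.
A new solution to the random assignment problem.
\emph{Journal of Economic Theory}, 100(2):295--328, 2001.

\bibitem[Bogomolnaia et~al.(2017)]{BMSY17}
A.~Bogomolnaia, H.~Moulin, F.~Sandomirskiy, and E.~Yanovskaya.
Competitive division of a mixed manna.
\emph{Econometrica}, 85(6):1847--1871, 2017.

\bibitem[Caragiannis et~al.(2019)]{CKMPSW19}
I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang.
The unreasonable fairness of maximum Nash welfare.
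\emph{ACM Transactions on Economics and Computation}, 7(3), 2019.

\bibitem[Chakraborty et~al.(2021)]{CISZ21}
M.~Chakraborty, A.~Igarashi, W.~Suksompong, and Y.~Zick.
Weighted envy-freeness in indivisible item allocation.
\emph{ACM Transactions on Economics and Computation}, 9(3), 2021.

\bibitem[Chakraborty et~al.(2024)]{CSS24}
M.~Chakraborty, E.~Segal-Halevi, and W.~Suksompong.
Weighted fairness notions for indivisible items revisited.
\emph{ACM Transactions on Economics and Computation}, 12(3), 2024.

\bibitem[Garg and Sharma(2024)]{GS24}
J.~Garg and E.~Sharma.
EF1 for mixed manna with unequal entitlements.
arXiv:2410.12966, 2024.

\bibitem[Igarashi et~al.(2024)]{IKSS24}
A.~Igarashi, Y.~Kawase, W.~Suksompong, and H.~Sumita.
Fair division with two-sided preferences.
\emph{Games and Economic Behavior}, 147:268--287, 2024. arXiv:2206.05879.

\bibitem[Igarashi et~al.(2025)]{IKKSSY25}
A.~Igarashi, N.~Kamiyama, Y.~Kawase, W.~Suksompong, H.~Sumita, and Y.~Yokoi.
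Two-sided fairness in many-to-one matching.
arXiv:2509.24111, 2025.

\bibitem[Lin et~al.(2026)]{LLTZ26}
Z.~Lin, S.~Liu, B.~Tao, and S.~Zhou.
Almost envy-freeness for additive mixed manna with entitlements: Deterministic and randomized guarantees.
arXiv:2609.02724, 2026.

\bibitem[Mackenzie and Suzuki(2026)]{MS26}
S.~Mackenzie and M.~Suzuki.
When one good is not enough: EF1 and Pareto optimality are not compatible for submodular valuations.
arXiv:2607.17811, 2026.

\bibitem[Springer et~al.(2024)]{SHY24}
M.~Springer, M.~Hajiaghayi, and H.~Yami.
Almost envy-free allocations of indivisible goods or chores with entitlements.
In \emph{Proceedings of the 38th AAAI Conference on Artificial Intelligence}, 2024.

\bibitem[Svensson(1994)]{Svensson94}
L.-G. Svensson.
Queue allocation of indivisible goods.
\emph{Social Choice and Welfare}, 11(4):323--330, 1994.

\bibitem[Teh(2026)]{Teh26}
N.~Teh.
Weighted fair division of indivisible mixed manna.
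arXiv:2609.01580, 2026.

\bibitem[Wu et~al.(2025)]{WZZ25}
X.~Wu, C.~Zhang, and S.~Zhou.
Weighted EF1 allocations for indivisible chores.
\emph{Artificial Intelligence}, 2025.

\end{thebibliography}

\end{document}
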